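\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\xhdr}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\SF}{\mathcal{S}}
\newcommand{\TF}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{The Severity of Braess's Paradox:\\ An Excluded-Minor Problem in Selfish Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Closing roads can speed up all the traffic in a network of selfish drivers. The networks in which this can happen are well understood. Much less is known about the networks in which the speed-up, called the Braess ratio, can be large. Roughgarden constructed a family of graphs with unbounded ratio and asked whether every network with a large ratio contains a large member of this family.

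Here we answer this question and identify the structures that are responsible. The answer is no, and no finite number of families suffices if containment means directed subdivision. The situation changes when we ignore directions and pass to minors, as Kleinberg and Oren did for time-inconsistent planning. We prove that every single-commodity network with a sufficiently large Braess ratio contains a large member of one of four explicit families as a rooted minor. All four are needed, and the threshold must be exponential in the size of the minor. For networks of two-way roads the converse also holds, so these four families characterize bounded Braess ratio.
\end{abstract}

\section{Introduction}

When the users of a network choose their own routes, giving them more options can make all of them worse off. This is Braess's paradox \cite{braess}. A planner who wants to guard against it typically knows the layout of the network much better than the future demand or the delays on its links. It is therefore useful to know what the layout alone implies about the possible damage.

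\xhdr{A Basic Example}
One unit of traffic travels from $s$ to $t$, along either $s$-$w$-$t$ or $s$-$u$-$t$. The edges $(s,w)$ and $(u,t)$ always take one hour. The edges $(s,u)$ and $(w,t)$ take no time when they carry at most half of the traffic, and their delay rises to one hour when they carry all of it. The traffic splits evenly, and everyone arrives in one hour. Now add a bridge $(u,w)$ that takes no time. In the new equilibrium everyone follows $s$-$u$-$w$-$t$ and needs two hours.

This graph is the {\em Wheatstone network}, and deleting its bridge improves travel time by a factor of $2$. The {\em Braess ratio} $B(G)$ of a network $G$ is the supremum of such factors, over all demands, delay functions and sets of deleted edges.

\xhdr{Occurrence and Severity}
The condition $B(G)>1$ has a structural description. Milchtaich \cite{milchtaich} showed that an undirected network admits the paradox exactly when it is not series-parallel, or equivalently when the Wheatstone network is embedded in it. Directed networks were treated by Chen, Diao and Hu \cite{cdh} and by Cenciarelli, Gorla and Salvo \cite{cgs}. An analogous characterization was recently obtained for flows over time \cite{cdw}.

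The general bounds on the size of $B(G)$ rest on counting. Roughgarden \cite{roughgarden} proved that $B(G)\le\lfloor n/2\rfloor$ on $n$ nodes, and that equality holds for a family of {\em Braess graphs} $B^1,B^2,\ldots$ generalizing the Wheatstone network. Lin, Roughgarden, Tardos and Walkover \cite{lrtw} proved that deleting $c$ edges gains at most a factor of $c+1$. Among Roughgarden's open questions is whether his examples are unavoidable. In paraphrase: is there a function $g$ such that every network with Braess ratio above $g(c)$ contains a subdivision of $B^c$?

Forbidden minors have appeared for neighboring quantities. Lianeas, Nikolova and Stier-Moses \cite{lns} use them for the first two levels of a bound on the price of risk aversion. Deligkas and Meir \cite{dm} use them to characterize serial-parallel width. That parameter counts edges on a single directed path, so it does not control $B(G)$: the directed paths of $B^c$ have at most three edges. We know of no earlier characterization of bounded Braess ratio.

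\xhdr{The present work: From ratios to minors}
Our approach comes from Kleinberg and Oren's study of a present-biased agent who walks through a task graph \cite{ko}. They showed that if the agent overpays by an exponential factor, then the underlying undirected graph has a large {\em fan} minor, that is, a long path together with a hub adjacent to all its nodes. (Tang et al.\ \cite{tang} later sharpened the bound.) Their proof follows one path along which a distance function climbs in bounded steps, and ranks the nodes of this path. From each rank it takes a path to the target that cannot meet the first path again. These side paths are then contracted into the hub.

We carry this plan over to routing, where two things change. First, there is no single agent to follow, so we must extract the path and its side paths from two different equilibria. Second, the fan is no longer the right obstruction. With its hub as $t$ and an end of its path as $s$, it is series-parallel and has ratio $1$. We need side paths to both terminals, and each of the two systems of side paths may resemble either a star or a path. This leads to four families.

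\xhdr{Overview of Results}
We address three questions.
\begin{enumerate}
\item {\em Does a large ratio force a large Braess graph?} No. There are networks of unbounded ratio that do not contain $B^2$, even as an undirected minor (Proposition~\ref{prop:no}). Moreover, no finite number of families is unavoidable under directed subdivision (Theorem~\ref{thm:nolist}).
\item {\em What does a large ratio force?} In every directed network it forces a large rooted minor from one of four families (Theorem~\ref{thm:main}). For two-way networks this condition is also sufficient (Corollary~\ref{cor:char}).
\item {\em Can this description be improved?} None of the four families can be dropped (Proposition~\ref{prop:four}), and the ratio needed to force a minor of order $k$ is at least exponential in $k$ (Proposition~\ref{prop:exp}).
\end{enumerate}
For networks with one-way edges, our main theorem gives a necessary condition for a large ratio and not a sufficient one. By Corollary~\ref{cor:char}, it is qualitatively the strongest conclusion that can be drawn about the underlying undirected graph.

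\section{The Routing Model}

A {\em network} is a finite directed graph $G$ with distinct {\em terminals} $s$ and $t$ and at least one $s$-$t$ path. It is {\em two-way} if the reverse of each edge is also an edge. An {\em instance} specifies a rate $r>0$ and, for each edge $e$, a continuous, nondecreasing, nonnegative latency function $\ell_e$.

A {\em flow} $f$ distributes $r$ units over simple $s$-$t$ paths, and $f_e$ is the resulting load on $e$. The flow is an {\em equilibrium} if every path it uses is a shortest $s$-$t$ path under the lengths $\ell_e(f_e)$. Equilibria exist, and they all have the same shortest-path length $L(G)$ \cite{bmw,roughgarden}. We define $B(G)$ as the supremum of $L(G)/L(H)$ over all instances and all subgraphs $H$ containing an $s$-$t$ path, reading $0/0$ as $1$.

The {\em skeleton} of $G$ is the simple graph obtained by forgetting directions. A graph $M$ with terminals is a {\em rooted minor} of the skeleton if the nodes of $M$ can be assigned disjoint connected {\em branch sets} so that adjacent nodes have adjacent branch sets, and each terminal of $G$ lies in the branch set of the corresponding terminal of $M$. When a network is named as a minor, we mean its skeleton.

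\xhdr{Zigzag networks}
A {\em zigzag network of order $k\ge2$} has nodes $u_1,w_1,u_2,w_2,\ldots,u_k,w_k$, with $s=u_1$ and $t=w_k$. Its edges are:
\begin{itemize}
\item the {\em rungs} $(u_i,w_i)$ for $i\le k$, and the {\em bridges} $(u_{i+1},w_i)$ for $i<k$;
\item for each $i>1$, one {\em tree edge} into $u_i$ from some $u_j$ with $j<i$;
\item for each $i<k$, one {\em tree edge} from $w_i$ to some $w_j$ with $j>i$.
\end{itemize}
The rungs and bridges form a Hamiltonian path of the skeleton, which we call the {\em zigzag}. Taking each of the two trees to be a star or a path gives our four families.
\begin{center}
\begin{tabular}{lll}
 & tree edge into $u_i$ & tree edge out of $w_i$\\ \hline
double fan $\DD_k$ & $(s,u_i)$ & $(w_i,t)$\\
source fan $\SF_k$ & $(s,u_i)$ & $(w_i,w_{i+1})$\\
target fan $\TF_k$ & $(u_{i-1},u_i)$ & $(w_i,t)$\\
ladder $\LL_k$ & $(u_{i-1},u_i)$ & $(w_i,w_{i+1})$
\end{tabular}
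\end{center}
For $k=2$ all four are the Wheatstone network. The double fan $\DD_k$ is the Braess graph $B^{k-1}$. Reversing all edges and exchanging $s$ with $t$ preserves $\DD_k$ and $\LL_k$ and swaps $\SF_k$ with $\TF_k$. We use this symmetry freely.

Roughgarden's choice of latencies for $B^{k-1}$ adapts to any pair of trees.

\begin{lemma}\label{lem:lower}
Suppose that $G$ is a zigzag network of order $k$, or a two-way network whose skeleton has one as a rooted minor. Then $B(G)\ge k$.
\end{lemma}

\begin{proof}
First let $G$ be a zigzag network, and take $r=k$. Each rung and each bridge extends through the two trees to a unique $s$-$t$ path. Let $f^*$ send one unit through each rung, and let $f$ send $k/(k-1)$ units through each bridge. A tree edge lies on the same positive number of paths of each kind, so it has $f_e>f^*_e$.

Put $d(u_i)=i-1$ and $d(w_i)=i$. Give the rungs constant latency $1$ and the bridges constant latency $0$. Give a tree edge $e=(v,v')$ latency $0$ up to load $f_e^*$ and latency $d(v')-d(v)$ from load $f_e$ on, interpolating linearly. Under $f$, the latency of every edge equals the increase in $d$, so every $s$-$t$ path has length $k$. Under $f^*$ with the bridges deleted, every $s$-$t$ path has length $1$. Both flows are therefore equilibria, and the ratio is $k$.

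In a two-way network, represent each edge of the zigzag network by an equally directed edge between the corresponding branch sets, with the same latency function. Give latency $0$ to edges inside branch sets, and constant latency $k$ to all remaining edges. Both flows lift to $G$ and remain equilibria, with the same lengths.
\end{proof}

\section{The Braess Ratio: A Characterization Via Rooted Minors}

\xhdr{A bad example without Braess graphs}
The ladder already answers Roughgarden's question.

\begin{proposition}\label{prop:no}
We have $B(\LL_k)\ge k$, but for no $c\ge2$ is $B^c$ a minor of the skeleton of $\LL_k$, rooted or not. In particular, $\LL_k$ contains no subdivision of $B^c$.
\end{proposition}

\begin{proof}
The skeleton of $\LL_k$ is a strip of triangles. It is outerplanar, so it has no $K_4$ minor. The skeleton of $B^2=\DD_3$ consists of the triangles $\{s,w_1,u_2\}$ and $\{w_2,u_3,t\}$ joined by a matching, and contracting one triangle gives $K_4$. Finally, $B^2$ is a minor of every $B^c$ with $c\ge2$.
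\end{proof}

\xhdr{Four unavoidable minors}
Our main result says that the four families account for every large ratio.

\begin{theorem}\label{thm:main}
There is a function $g(k)=2^{O(k^8\log k)}$ with the following property. For every $k\ge2$ and every network $G$ with $B(G)>g(k)$, the skeleton of $G$ has $\DD_k$, $\SF_k$, $\TF_k$ or $\LL_k$ as a rooted minor.
\end{theorem}

Let $\mu(G)$ be the largest $k$ for which one of these four rooted minors is present, with $\mu(G)=1$ if there is none. Together with Lemma~\ref{lem:lower}, the theorem gives the following.

\begin{corollary}\label{cor:char}
Every two-way network satisfies $\mu(G)\le B(G)\le g(\mu(G)+1)$. Hence a class of two-way networks has bounded Braess ratio if and only if, for some $k$, it excludes $\DD_k$, $\SF_k$, $\TF_k$ and $\LL_k$ as rooted minors.
\end{corollary}

The proof of Theorem~\ref{thm:main} has two stages. The first turns a pair of equilibria into a long path with side paths to both terminals. The second is purely graph-theoretic, and reduces each system of side paths to a star or a path.

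\xhdr{From equilibria to scaffolds}
A {\em $K$-scaffold} in the skeleton consists of an $s$-$t$ path $Z$, edges $x_1y_1,\ldots,x_Ky_K$ that occur in this order on $Z$ with $x_i$ before $y_i$, a path $A_i$ from $s$ to $x_i$ for each $i$, and a connected set of nodes $T$, such that
\begin{itemize}
\item[(i)] $T$ contains $t$ and every $y_i$;
\item[(ii)] every $A_i$ is disjoint from $T$; and
\item[(iii)] $A_i$ contains no node of $Z$ that comes after $x_i$.
\end{itemize}
Condition (iii) plays the role of the disjointness of the side paths in \cite{ko}.

\begin{lemma}\label{lem:scaffold}
If an instance on $G$ has $L(G)>0$, then for every subgraph $H$ containing an $s$-$t$ path we have $L(H)>0$, and the skeleton has a $K$-scaffold with $K\ge L(G)/L(H)$.
\end{lemma}

\begin{proof}
The path $Z$ will be a variant of the alternating path of Lin et al.\ \cite{lrtw}, which is also used in \cite{ns,ks}. The new point is to grow it in an order that guarantees (iii).

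Let $f$ and $f^*$ be equilibria of $G$ and $H$. Let $d(v)$ be the distance from $s$ to $v$ in $G$ under $f$, and let $p(v)$ be the distance in $H$ under $f^*$. Every edge $e=(x,y)$ satisfies $d(y)\le d(x)+\ell_e(f_e)$, with equality if $f_e>0$. If $f^*_e>0$, then $p(y)=p(x)+\ell_e(f^*_e)$. In particular, $p$ rises monotonically from $0$ to $L(H)$ along each path used by $f^*$.

\begin{quote}
{\em (A) Suppose that $s\in R$ and $t\notin R$, and that no edge with $f_e>0$ enters $R$. Then some path used by $f^*$ leaves $R$ for the first time along an edge with $f_e\le f^*_e$.}
\end{quote}

Each path used by $f$ leaves $R$ exactly once, so the edges leaving $R$ have total load $r$ under $f$. The edges along which the paths of $f^*$ first leave $R$ have total load at least $r$ under $f^*$. They cannot all have $f_e>f^*_e$, and this proves (A).

Starting from $R=\{s\}$, we add nodes one at a time until $t\in R$. If some edge with $f_e>0$ enters $R$, we add its tail and record the edge as {\em backward}. Otherwise we take the path and the edge given by (A), add the head of the edge, and record the edge as {\em forward}. The recorded edges form a tree in the skeleton. Let $Z$ be its $s$-$t$ path. The nodes of $Z$ appear in the order in which they were added.

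As we walk along $Z$, a backward edge does not increase $d$. A forward edge $e=(x,y)$ increases $d$ by at most $\ell_e(f_e)\le\ell_e(f_e^*)=p(y)-p(x)$. Hence
\begin{equation}\label{eq:sum}
L(G)\;\le\sum_{(x,y)\text{ forward on }Z}\bigl(p(y)-p(x)\bigr)\;=\;\int_0^{L(H)}\nu(\theta)\,d\theta,
\end{equation}
where $\nu(\theta)$ counts the forward edges $(x,y)$ of $Z$ with $p(x)\le\theta<p(y)$. It follows that $L(H)>0$, and that some $\theta$ has $K:=\nu(\theta)\ge L(G)/L(H)$. Let $(x_1,y_1),\ldots,(x_K,y_K)$ be these edges, in their order on $Z$.

Consider the path of $f^*$ that was chosen when $y_i$ was added. Let $A_i$ be its part from $s$ to $x_i$, and let $T$ be the union over $i$ of the parts from $y_i$ to $t$. Then $T$ is connected and (i) holds. We have $p\le\theta$ on every $A_i$ and $p>\theta$ on $T$, which gives (ii). All nodes of $A_i$ were in $R$ before $y_i$ was added, which gives (iii).
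\end{proof}

We note one more consequence for use in Section~\ref{sec:limits}. The terms of (\ref{eq:sum}) telescope along consecutive forward edges, so we recover the following known bound \cite{lrtw}.
\begin{quote}
{\em (B) Every edge of $Z$ lies on a directed $s$-$t$ path, and $L(G)/L(H)$ is at most the number of maximal runs of forward edges on $Z$.}
\end{quote}

\xhdr{Building a hub from ranks}
The side paths $A_i$ may cross $Z$ many times, so we cannot contract them right away. The next lemma uses ranks to find a portion of $Z$ that the relevant parts of them avoid. Star-or-path arguments of this general kind are standard in the study of unavoidable minors; see, for example, \cite{oot}.

\begin{lemma}\label{lem:hub}
Let $I_1,\ldots,I_n$ be disjoint sets of nodes, and let $\rho$ be a node outside them. For each $j$, let $A_j$ be a path starting at $\rho$ that meets $I_j$ and meets at most $D$ of the sets in all. If $n\ge N^D$, then there are indices $j_1<\cdots<j_N$ and a connected set $C$ with $\rho\in C\subseteq\bigcup_jA_j$ such that
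\begin{itemize}
\item $C$ is disjoint from $I_j$ whenever $j_1\le j\le j_N$; and
\item each $I_{j_h}$ contains a node of $\bigcup_jA_j$ that is adjacent to $C$.
\end{itemize}
\end{lemma}

\begin{proof}
Define the {\em rank} of $j$ to be the least number of sets met by an initial segment, of any of the given paths, that ends in $I_j$. All ranks lie in $\{1,\ldots,D\}$.

We claim that in any sequence of at least $N^D$ terms with at most $D$ distinct values, some interval attains its own minimum at least $N$ times. This is clear for $D=1$. For larger $D$, suppose that the overall minimum occurs fewer than $N$ times. Removing its occurrences leaves at most $N$ intervals, of total length more than $N^D-N$. One of them has length at least $N^{D-1}$, and induction applies.

Let $J$ be such an interval for the sequence of ranks, and let $j_1<\cdots<j_N$ have minimum rank in $J$. For each $h$, take an initial segment witnessing the rank of $j_h$, and stop it at its first node in $I_{j_h}$. Any other set met by this segment has smaller rank, so its index lies outside $J$. Remove the last node from each of these segments, and let $C$ be the union of what remains.
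\end{proof}

\xhdr{Recognizing ladders and fans}
Fix $k\ge2$, and put $q=4k^2+1$ and $m=kq$. We write $Q[a,b]$ for the subpath of $Q$ between $a$ and $b$, and use a round bracket to omit an end. A {\em link} between two disjoint paths is a path that has one end on each and is otherwise disjoint from both.

\begin{lemma}\label{lem:ladder}
Let $Q_1$ and $Q_2$ be disjoint paths with $q$ disjoint links between them, and let one terminal be an end of $Q_1$. Suppose that the other terminal either is the other end of $Q_1$, or lies outside the paths and links and has a neighbor in the interior of every link. Then $\LL_k$ is a rooted minor.
\end{lemma}

\begin{proof}
By symmetry, let $t$ be the first terminal. Every sequence of $(2k)^2+1$ distinct numbers has a monotone subsequence of length $2k+1$ \cite{es}. So there are links $E_0,\ldots,E_{2k}$ whose ends $a_0,\ldots,a_{2k}$ occur in this order on $Q_1$ as we move toward $t$, and whose other ends $b_0,\ldots,b_{2k}$ occur in order on $Q_2$.

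The branch set of $u_1$ is $Q_1[s,a_1]$ if $s$ is an end of $Q_1$. Otherwise it consists of $s$, the interior of $E_0$, and $Q_1[a_0,a_1]$. The other branch sets are
\begin{align*}
u_i&:\ Q_1(a_{2i-3},a_{2i-1}]\qquad(1<i\le k),\\
w_i&:\ Q_2[b_{2i-1},b_{2i+1})\qquad(1\le i<k),\\
w_k&:\ Q_2[b_{2k-1},b_{2k}]\cup E_{2k}\cup Q_1[a_{2k},t].
\end{align*}
The link $E_{2i-1}$ joins $u_i$ to $w_i$, and for $i<k$ the link $E_{2i}$ joins $u_{i+1}$ to $w_i$. We contract each of these links to a single edge. The paths $Q_1$ and $Q_2$ supply the tree edges.
\end{proof}

An {\em ear} of a path $Q$ is a path whose two ends lie on $Q$ and whose interior is nonempty and disjoint from $Q$. Its {\em span} is the part of $Q$ between its ends.

\begin{lemma}\label{lem:ears}
Let $Q$ be a path that starts at one terminal and has $m$ disjoint ears. Suppose that the other terminal lies outside $Q$ and the ears, and has a neighbor in the interior of every ear. Then $\SF_k$, $\TF_k$ or $\LL_k$ is a rooted minor.
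\end{lemma}

\begin{proof}
By symmetry, let $Q$ start at $t$. Suppose first that $k$ ears have pairwise edge-disjoint spans. Call them $E_1,\ldots,E_k$, in order toward $t$, and let $a_i$ be the end of $E_i$ nearer to $t$. Let the branch set of $u_i$ be the interior of $E_i$, together with $s$ when $i=1$. Let the branch set of $w_i$ be $Q[a_i,a_{i+1})$ for $i<k$, and $Q[a_k,t]$ for $i=k$. This gives $\SF_k$.

Otherwise there are $k-1$ edges of $Q$ that together meet every span, by the usual greedy argument for intervals. One of these edges lies in at least $q$ spans. Deleting it splits $Q$ into two paths, with $q$ disjoint ears as links between them. Now Lemma~\ref{lem:ladder} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The idea is to look at the side paths to $s$ first, and then at the set $T$. If one side path crosses $Z$ in many places, it serves as one side of a ladder or fan. If none does, the side paths can be contracted into a hub. In either case we reduce $T$ to a tree and examine its depth.

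Put $D=2mq$ and $N=k^{2m}+1$, and let $g(k)=N^D$. This is $2^{O(k^8\log k)}$. If $B(G)>g(k)$, then Lemma~\ref{lem:scaffold} gives a $K$-scaffold with $K-1\ge N^D$. For $2\le j\le K$, let the {\em gap} $I_j$ be the set of nodes of $Z$ strictly between $y_{j-1}$ and $y_j$. It contains $x_j$, and it contains neither terminal.

We will use the following fact twice. In a connected graph, any nonempty family of disjoint connected sets can be extended to a partition into connected sets. So these sets can be contracted to the nodes of a tree.

\medskip\noindent
{\em Case 1: some $A_i$ meets more than $D$ gaps.}
List the gaps that $A_i$ meets, in their order on $Z$. For each two consecutive gaps on this list, take the subpath of $Z$ from the last node of $A_i$ in the first gap to the first node of $A_i$ in the second. This is an ear of $A_i$, and its interior contains some $y_j\in T$. Taking every other one, we obtain $mq$ disjoint ears. By (iii), they all lie before $y_i$ on $Z$.

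Let $Z'=Z[y_i,t]$. By (ii) and (iii), the union of $T$, $Z'$ and the interiors of the ears is disjoint from $A_i$. By (i), this union is connected. We contract it to a tree that has a root $t$, containing $Z'$, and one further node for the interior of each ear. The root is adjacent to $x_i$, so $A_i$ extends to an $s$-$t$ path $Q_1$.

If the tree has depth at least $q$, it contains a path $Q_2$ on $q$ non-root nodes. Each of them is adjacent to an end of its own ear, and these ends are distinct. Hence Lemma~\ref{lem:ladder} applies to $Q_1$ and $Q_2$. Otherwise, some $m$ non-root nodes have the same depth. Contract all nodes of smaller depth into $t$. Then $t$ is adjacent to the interiors of $m$ disjoint ears of $A_i$, and Lemma~\ref{lem:ears} applies.

\medskip\noindent
{\em Case 2: every $A_i$ meets at most $D$ gaps.}
Apply Lemma~\ref{lem:hub} to the gaps, with $\rho=s$. We obtain a connected set $C\ni s$ and neighbors $z_1,\ldots,z_N$ of $C$, which lie in distinct gaps and in this order on $Z$. By (ii), the set $T$ avoids $C$ and all the $z_h$. The set $C$ avoids $Z[z_1,z_N]$, because it avoids both $T$ and the gaps that this subpath meets. Contract $C$ into $s$.

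Each subpath $Z(z_h,z_{h+1})$ contains some $y_j\in T$. The union of $T$ with these subpaths is therefore connected, and it avoids $s$ and the $z_h$. We contract it to a tree with root $t$ and one further node $o_h$ for each subpath. We now have a path
\[
Y=z_1,o_1,z_2,o_2,\ldots,o_{N-1},z_N,
\]
in which every $z_h$ is adjacent to $s$, and a tree on $\{t,o_1,\ldots,o_{N-1}\}$.

Suppose that a tree path $Q$ starting at $t$ contains more than $2m$ of the $o_h$. Between any two of these that are consecutive on $Y$ lies an ear of $Q$, whose interior contains some $z_h$. Taking every other one gives $m$ disjoint ears, and Lemma~\ref{lem:ears} applies.

Otherwise, apply Lemma~\ref{lem:hub} to the $k^{2m}$ singletons $\{o_h\}$, with $\rho=t$ and the tree paths from $t$. We obtain nodes $o_{h_1},\ldots,o_{h_k}$, in this order on $Y$, and a connected set $C'\ni t$ of tree nodes. This set is adjacent to each of them and disjoint from $Y[o_{h_1},o_{h_k}]$. Take the branch sets
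\begin{align*}
u_1&:\ \{s,z_{h_1}\}, & u_i&:\ Y(o_{h_{i-1}},o_{h_i})\quad(1<i\le k),\\
w_k&:\ C'\cup\{o_{h_k}\}, & w_i&:\ \{o_{h_i}\}\quad(1\le i<k).
\end{align*}
The path $Y$ supplies the zigzag. Every $u_i$ with $i>1$ contains some $z_h$ and so is adjacent to $s$, and every $w_i$ with $i<k$ is adjacent to $C'$. This is $\DD_k$, which completes the proof.
\end{proof}

\section{The Limits of a Structural Description}\label{sec:limits}

We now show that Theorem~\ref{thm:main} needs all four families, needs an exponential threshold, and has no counterpart for directed subdivisions. We begin with an observation about the four skeletons.

\begin{quote}
{\em (C) Let $k\ge3$. Deleting $s$ from $\DD_k$, $\TF_k$ or $\LL_k$ leaves a $2$-connected graph. Deleting $s$ from $\SF_k$ leaves a chain of triangles with cut nodes $w_2,\ldots,w_{k-1}$.}
\end{quote}

Indeed, the rest of the zigzag is a Hamiltonian path, and an inner node of this path is a cut node exactly when no edge jumps over it. The tree edge out of $w_{i-1}$ jumps over $u_i$. For $1<i<k$, the edge $(w_1,t)$ or the edge $(u_i,u_{i+1})$ jumps over $w_i$, except in $\SF_k$.

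\xhdr{All four families are needed}
Each family has unbounded ratio by Lemma~\ref{lem:lower}, so it is enough to prove the following.

\begin{proposition}\label{prop:four}
No member of one of the four families has a member of order at least $4$ of another family as a rooted minor.
\end{proposition}

\begin{proof}
For each family we give a property that passes to rooted minors and fails in the other three families from order $4$ on.

Ladders are outerplanar, so they have no $K_{2,3}$ minor. In $\DD_k$ and $\SF_k$, contracting the tree on the $w_i$ gives $K_{2,3}$ with middle nodes $u_2,u_3,u_4$. The case of $\TF_k$ is symmetric.

In a double fan, every cycle contains a terminal. Each of the other three contains the triangle $\{w_1,u_2,w_2\}$ or the triangle $\{u_2,w_2,u_3\}$.

In a source fan, every cycle of length at least $4$ contains $s$. By (C), this fails in the other three. Target fans are symmetric.
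\end{proof}

\xhdr{The threshold is exponential}
We use a recursive construction like that of \cite{lns}. Let $W_1$ be the Wheatstone network. To form $W_j$, take a copy of $W_{j-1}$ from $s$ to a node $x$ and a disjoint copy from a node $y$ to $t$, and add the edges $(s,y)$, $(y,x)$ and $(x,t)$. This is a zigzag network of order $2^j$, so $B(W_j)\ge2^j$.

\begin{proposition}\label{prop:exp}
We have $\mu(W_j)\le j+1$. Hence any function $g$ with the property in Theorem~\ref{thm:main} satisfies $g(k)\ge2^{k-2}$ for $k\ge3$.
\end{proposition}

\begin{proof}
The case $j=1$ is clear, since $W_1$ has four nodes. Let $j\ge2$, and let $M$ be a rooted minor of $W_j$ of order $k\ge3$ from one of the four families. Let $I$ and $I'$ be the sets of nodes of $M$ whose branch sets lie in the interior of the first and the second copy, respectively. Every other branch set contains $s$, $t$, $x$ or $y$. So at most four nodes lie outside $I\cup I'$, and by symmetry we may assume that $I\ne\emptyset$.

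The only possible neighbors of $I$ outside $I$ are $s$ and the node $\hat x$ whose branch set contains $x$. Since $M-s$ is connected, $\hat x$ exists and differs from $s$.

If $\hat x=t$, then $I$ contains all non-terminal nodes, since these induce a connected graph. Intersecting the branch sets with the first copy shows that $M$ is a rooted minor of $W_{j-1}$. Thus $k\le j$.

Otherwise $\hat x$ is a cut node of $M-s$. By (C), we have $M=\SF_k$ and $\hat x=w_i$, and $I$ is the part of the zigzag strictly between $s$ and $w_i$. If $I'$ were nonempty, the symmetric argument would show that $M=\TF_k$ or that $I'$ contains all non-terminal nodes, and both are false. So at most two nodes follow $w_i$ on the zigzag, which forces $i=k-1$. Intersecting with the first copy now shows that $\SF_{k-1}$ is a rooted minor of $W_{j-1}$. Thus $k-1\le j$.
\end{proof}

\xhdr{No finite list of directed families}
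One might hope to repair Roughgarden's proposal by adding a few more directed families. We show that this is impossible. A {\em rooted subdivision} of a network replaces its edges by internally disjoint directed paths and keeps its terminals.

\begin{theorem}\label{thm:nolist}
Let $c\ge1$ be an integer, and let $\mathcal Y$ be a set of networks, each with Braess ratio above $4c+1$. Suppose that every acyclic network of sufficiently large Braess ratio contains, with the same terminals, a rooted subdivision of a member of $\mathcal Y$. Then $|\mathcal Y|\ge c$.
\end{theorem}

\begin{proof}
For $1\le h\le c$, define a zigzag network $X_h$ of order $nh+1$, where $n$ is large. Call the nodes $u_1,u_{h+1},\ldots,u_{nh+1}$ {\em posts}. The tree edge into each post other than $s$ comes from the previous post. Every other $u_i$ has the tree edge $(s,u_i)$, and every $w_i\ne t$ has the tree edge $(w_i,t)$. This network is acyclic and has ratio greater than $nh$.

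Ignoring directions, the only cycles of $X_h$ that avoid the terminals are those formed by an edge between consecutive posts and the part of the zigzag between them. Call these cycles {\em blocks}. A block has exactly $h$ {\em sinks}, that is, nodes at which both of its edges point inward.

\begin{quote}
{\em (D) A subnetwork of $X_h$ that contains no block has ratio at most $4h+1$.}
\end{quote}

To prove (D), discard all edges that lie on no directed $s$-$t$ path of the subnetwork, and then all isolated nodes. A post other than $s$ has only one incoming edge. So the surviving posts form an initial segment of the posts, and all edges between them survive. Deleting $s$ and $t$ therefore leaves a forest. This forest consists of a directed path of posts and of pieces of the zigzag with fewer than $2h$ edges each, where each piece is attached to at most one post.

By (B), the path $Z$ uses only surviving edges. Hence it consists of at most one stretch along the path of posts, traversed in a single direction, and at most $4h$ other edges. It has at most $4h+1$ forward runs, and (D) follows from (B).

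Now let $Y_h\in\mathcal Y$ have a rooted subdivision in $X_h$. Subdividing edges does not decrease the Braess ratio, so by (D) this subdivision contains a block. Subdividing also preserves the cycles that avoid the terminals, and their numbers of sinks. Thus $Y_h$ has a cycle avoiding the terminals, and every such cycle has exactly $h$ sinks. It follows that $Y_1,\ldots,Y_c$ are distinct.
\end{proof}

In particular, suppose we are given finitely many sequences of networks, each with ratio tending to infinity. For all large $k$, their $k$-th members form a set that is too small to be unavoidable.

\section{Conclusion and Open Questions}

We have shown that Braess graphs are not the only cause of a severe paradox, and that no finite number of directed families accounts for it under subdivision. Once directions are ignored, exactly four families do. For two-way networks they determine whether the Braess ratio is bounded. We close with three questions.

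\begin{enumerate}
\item The best threshold in Theorem~\ref{thm:main} lies between $2^{k-2}$ and $2^{O(k^8\log k)}$. What is its true growth rate?
\item The networks $W_j$ are themselves zigzag networks, so Proposition~\ref{prop:exp} does not apply if we allow arbitrary trees in the minor. Is the ratio of a two-way network bounded by a polynomial in the largest order of a zigzag network that it has as a rooted minor?
\item Is there a natural infinite class of directed structures whose presence is both necessary and sufficient for a large ratio in networks with one-way edges? By Theorem~\ref{thm:nolist}, a description by subdivisions would have to include infinitely many patterns.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{bmw}
M.~Beckmann, C.~B. McGuire, and C.~B. Winsten.
{\em Studies in the Economics of Transportation}. Yale University Press, 1956.

\bibitem{braess}
D.~Braess. \"Uber ein Paradoxon aus der Verkehrsplanung.
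{\em Unternehmensforschung}, 12:258--268, 1968.

\bibitem{cgs}
P.~Cenciarelli, D.~Gorla, and I.~Salvo.
A polynomial-time algorithm for detecting the possibility of Braess paradox in directed graphs. arXiv:1610.09320, 2016.

\bibitem{cdw}
X.~Chen, X.~Deng, and C.~Wang.
Network topology that excludes Braess's paradox and maintains monotonicity in flows over time. arXiv:2609.32738, 2026.

\bibitem{cdh}
X.~Chen, Z.~Diao, and X.~Hu.
Network characterizations for excluding Braess's paradox.
{\em Theory of Computing Systems}, 59, 2016.

\bibitem{dm}
A.~Deligkas and R.~Meir.
Directed graph minors and serial-parallel width. In {\em Proc.\ MFCS}, 2018.

\bibitem{es}
P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry. {\em Compositio Mathematica}, 2:463--470, 1935.

\bibitem{ks}
P.~Kleer and G.~Sch\"afer.
The impact of worst-case deviations in non-atomic network routing games. arXiv:1605.01510, 2016.

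\bibitem{ko}
J.~Kleinberg and S.~Oren.
Time-inconsistent planning: A computational problem in behavioral economics. In {\em Proc.\ ACM EC}, 2014. arXiv:1405.1254.

\bibitem{lns}
T.~Lianeas, E.~Nikolova, and N.~E. Stier-Moses.
Asymptotically tight bounds for inefficiency in risk-averse selfish routing. arXiv:1510.02067, 2015.

\bibitem{lrtw}
H.~Lin, T.~Roughgarden, \'E.~Tardos, and A.~Walkover.
Stronger bounds on Braess's paradox and the maximum latency of selfish routing.
{\em SIAM Journal on Discrete Mathematics}, 25(4):1667--1686, 2011.

\bibitem{milchtaich}
I.~Milchtaich. Network topology and the efficiency of equilibrium.
{\em Games and Economic Behavior}, 57(2):321--346, 2006.

\bibitem{ns}
E.~Nikolova and N.~E. Stier-Moses.
The burden of risk aversion in mean-risk selfish routing. In {\em Proc.\ ACM EC}, 2015.

\bibitem{oot}
B.~Oporowski, J.~Oxley, and R.~Thomas.
Typical subgraphs of 3- and 4-connected graphs.
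{\em Journal of Combinatorial Theory, Series B}, 57(2):239--257, 1993.

\bibitem{roughgarden}
T.~Roughgarden.
On the severity of Braess's paradox: Designing networks for selfish users is hard.
{\em Journal of Computer and System Sciences}, 72(5):922--953, 2006.

\bibitem{tang}
P.~Tang, Y.~Teng, Z.~Wang, S.~Xiao, and Y.~Xu.
Computational issues in time-inconsistent planning. In {\em Proc.\ AAAI}, 2017. arXiv:1411.7472.

\end{thebibliography}
\end{document}
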